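\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title[The variational Hodge and standard conjectures]{A note on the variational
Hodge conjecture and the standard conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The variational Hodge conjecture (V) \cite{grodR} and the standard conjecture of
Lefschetz type $B$ \cite{grostand} are two consequences of the Hodge conjecture
which were singled out by Grothendieck. Andr\'e proved that $B$, for all smooth
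projective complex varieties, implies (V) \cite{andre}. This note is concerned
with the converse. The closest earlier result that we know of is that (V) implies
the Hodge conjecture for abelian varieties \cite{abdulali,andre}.

We show that any obstruction to the converse comes from a motive of rank $4$.
Suppose that (V) holds and that $B(X)$ fails. Theorem \ref{t1} then provides an
indecomposable homological motive $P$ with the Betti numbers of an elliptic
curve, isomorphic to all its conjugates under $\Aut(\C)$, and an inclusion of
Hodge structures
\[H^1(P)\subset \Hom(H^m_\pr(X),H^{m+1}_\pr(X))\]
for some $m$, where $H^*_\pr$ is primitive cohomology. Thus (V) implies $B(X)$
whenever none of these Hom spaces contains a Hodge structure of rank $2$. The
same is true if $X$ moves in a family whose monodromy has no nonzero finite orbit
on them (Corollary \ref{c1}). No hypothesis is made on the K\"unneth projectors
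of $X$. We have not been able to rule out the existence of $P$, so the converse
is \emph{not} proved here for all $X$.

For a neighbouring conjecture the converse is complete. Voisin showed that $B$ is
equivalent to the K\"unneth conjecture together with her conjecture on the
supports of algebraic classes \cite[Prop. 1.6]{voisin}. Proposition \ref{p2}
removes the K\"unneth conjecture from this equivalence.

The proof of Theorem \ref{t1} rests on the smoothing theorem of Hironaka and
Kleiman, and on the spreading of cycles over a family of complete intersections,
as in the work of Nori \cite{nori} and Voisin \cite{voisin}. Under (V), these
allow us to divide algebraic classes by a power of the polarisation which is one
less than $B$ predicts (Section \ref{s2}). We then measure the missing step by a
trace computation on a triple product.

For the standard conjectures and homological motives, see \cite{kl68,kl94}.

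\section{Lefschetz motives}

Unless otherwise stated, varieties are smooth, projective and connected over
$\C$. Cohomology and cycles have rational coefficients. We write
$A^p(Y)\subset H^{2p}(Y)$ for the algebraic classes and $\langle\ ,\ \rangle$ for
the Poincar\'e pairing. A class $a\otimes b$ on $Y\times Y$ acts on $H^*(Y)$ by
$x\mapsto\langle x,a\rangle b$, and an operator is \emph{algebraic} if its class
is.

Motives are taken modulo homological equivalence, with
$H^i(M(r))=H^{i+2r}(M)(r)$; we drop the twist on cohomology when only the vector
space matters. Since Hom groups are finite-dimensional, the Krull--Schmidt
theorem holds, and an endomorphism of an indecomposable motive is invertible or
nilpotent.

\begin{defn}\label{d1} a) A \emph{Lefschetz motive} of dimension $d$ is a triple
$N=(Y,L,e)$, where $Y$ is a variety of dimension $d$, $L$ is an ample class, and
$e$ is a self-adjoint algebraic projector of degree $0$ on $H^*(Y)$ which
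commutes with $L$. The motive $(Y,e)$ is also denoted by $N$.\\
b) We call $N$ \emph{pointed} if there is an integer $q$, with $v=d-2q>0$, such
that $H^i(N)=0$ for $i<2q$, the space $H^{2q}(N)$ is a line $\Q\gamma$, and
$z=L^v\gamma$ is algebraic.\\
c) A pointed Lefschetz motive is \emph{defective} if $\gamma$ is not algebraic.
\end{defn}

Poincar\'e duality and hard Lefschetz hold in $H^*(N)=eH^*(Y)$. If $N$ is
pointed, its top cohomology group is therefore $H^{2q+2v}(N)=\Q z$, we have
$\langle\gamma,z\rangle\ne0$, and
\begin{equation}\label{e1}
L^jH^{2q+i}(N)=0\quad\text{if } i+2j>2v.
\end{equation}
Up to isomorphism, $N(q)$ has exactly one indecomposable direct summand with
$H^0\neq0$. We denote it by $P(N)$; it is an analogue of Karpenko's upper motive
\cite{karpenko}.

The tensor product of two Lefschetz motives is one, for the class
$L\otimes1+1\otimes L'$. If $N$ and $N'$ are defective, so is $N\otimes N'$:
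indeed, contracting $\gamma\otimes\gamma'$ with the algebraic class $z'$ gives a
nonzero multiple of $\gamma$.

\begin{lemma}\label{l1} Let $X$ be a variety of dimension $n$ with an ample class
$L$. If $B(X)$ fails, there are an integer $m$ with $2\le m<n$, a defective
Lefschetz motive $N$, and an isomorphism of Hodge structures
\[H^1(N(q))\simeq\Hom(H^m_\pr(X),H^{m+1}_\pr(X))^{\oplus2}.\]
\end{lemma}

\begin{proof} Let $\theta_i$ be the operator which sends $L^{n-i}x$ to $x$ for
$x\in H^i_\pr(X)$, and vanishes on all other summands $L^aH^j_\pr(X)$ of the
Lefschetz decomposition. The orthogonal projector $e_i$ onto
$\bigoplus_aL^aH^i_\pr(X)$ and the operator $\Lambda$ are given by
\[e_i=\sum_{a=0}^{n-i}L^a\theta_iL^{n-i-a},\qquad
\Lambda=\sum_{i<n}\ \sum_{a=1}^{n-i}L^{a-1}\theta_iL^{n-i-a}.\]
Conjecture $B(X)$ says that $\Lambda$ is algebraic. Hence there is a least $m<n$
such that $\theta_m$ is not algebraic. As $\theta_i$ is a Hodge class of degree
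$2i$ on $X\times X$, the Lefschetz $(1,1)$ theorem gives $m\ge2$.

Put $e=1-\sum_{i<m}e_i$. Then $M=(X,L,e)$ is a Lefschetz motive with cohomology
in degrees $m,\dots,2n-m$. Its two lowest groups are $I=H^m_\pr(X)$ and
$J=H^{m+1}_\pr(X)$, and its top group is $I'=L^{n-m}I$. The algebraic operator
$\lambda=L^{n-m}e$ maps $I$ isomorphically onto $I'$ and kills the other
Lefschetz summands.

Let $r=\dim I>0$. The symmetric group $\mathfrak S_r$ acts on $X^r$; set
\[s=\frac1{r!}\sum_{\sigma\in\mathfrak S_r}
\operatorname{sgn}(\sigma)^{m+1}\sigma^*.\]
By the sign rule, $s$ is the ordinary antisymmetriser on $I^{\otimes r}$ and on
$I'^{\otimes r}$. Let $D$ be the Lefschetz motive cut out of $M^{\otimes r}$ by
$s$. Its top group is $\bigwedge^rI'$, and its two lowest groups are
\[\textstyle H^{rm}(D)=\bigwedge^rI,\qquad
H^{rm+1}(D)\simeq\bigwedge^{r-1}I\otimes J\simeq\bigwedge^rI\otimes\Hom(I,J).\]
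Take $N=D\otimes D$ and $q=rm$. The top group
$\bigwedge^rI'\otimes\bigwedge^rI'$ of $N$ is spanned by the class of the
algebraic operator $s\circ\lambda^{\otimes r}$. So $N$ is pointed, and
$H^1(N(q))$ is as stated.

The lowest group of $N$ is spanned in the same way by the class of
$s\circ\theta_m^{\otimes r}$. Suppose that this operator is algebraic; we then
recover $\theta_m$ by Cramer's rule. Composing with
$\lambda^{\otimes(r-1)}\otimes1$, we find that
$s\circ(\pi^{\otimes(r-1)}\otimes\theta_m)$ is algebraic, where
$\pi=\theta_m\lambda$ is the projector onto $I$. So is its partial trace over the
first $r-1$ factors, which is obtained by intersecting with a diagonal and
projecting. Up to sign, this partial trace is $c\circ\theta_m$, where $c$ is the
partial trace of $s_{|I^{\otimes r}}$. The endomorphism $c$ of $I$ commutes with
$GL(I)$ and has trace $1$, so it is a nonzero scalar. Then $\theta_m$ is
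algebraic, a contradiction.
\end{proof}

\section{Division of algebraic classes}\label{s2}

We use the variational Hodge conjecture in its usual form:

\begin{itemize}
\item[(V)] Let $f:\mathcal Y\to T$ be a smooth projective morphism, with $T$
smooth, connected and quasi-projective over $\C$. A global section of
$R^{2j}f_*\Q$ which is algebraic on one fibre is algebraic on all fibres.
\end{itemize}

Let $Y$ be a variety of dimension $d$, let $\mathcal L$ be a very ample line
bundle with class $H$, and let $0\le c\le d$. Let $T\subset H^0(Y,\mathcal L)^c$
be the open set of those $t$ whose zero scheme $i_t:S_t\hookrightarrow Y$ is
smooth of codimension $c$.

\begin{lemma}\label{l2} Let $x\in H^{2j}(Y)$. If $x\in i_{t*}A^{j-c}(S_t)$ for
all $t\in T$, then $x\in H^cA^{j-c}(Y)$.
\end{lemma}

\begin{proof} Let $\mathcal S\subset Y\times T$ be the universal family. We first
spread out, as in \cite[Prop. 2.7]{voisin}. By the theory of Hilbert schemes, the
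cycles on the $S_t$ whose class in $Y$ is $x$ fall into countably many algebraic
families. Since $\C$ is uncountable, the base of one of them dominates $T$. After
replacing this base by a locally closed subvariety, we may assume that it is
finite \'etale over a dense open set $U\subset T$. Push the family of cycles
forward to $\mathcal S_U$ and divide by the degree. We get
$\xi\in CH^{j-c}(\mathcal S_U)$ such that $i_{t*}[\xi_{|S_t}]=x$ for $t\in U$.

Now $\mathcal S_U$ is open in a vector bundle over $Y$, namely the kernel of the
evaluation map $H^0(Y,\mathcal L)^c\otimes\mathcal O_Y\to\mathcal L^{\oplus c}$.
By homotopy invariance and localisation, $\xi$ is the pull-back of a cycle
$\delta$ on $Y$. Hence $x=i_{t*}i_t^*[\delta]=H^c[\delta]$.
\end{proof}

\begin{prop}\label{p1} Assume {\rm(V)}. If $L$ is an ample class on $Y$ and
$2p<d$, then
\[A^{d-p}(Y)=L^{d-2p-1}A^{p+1}(Y).\]
\end{prop}

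\begin{proof} For $2p<d$, the group $CH_p(Y)$ is spanned by smooth subvarieties
\cite{hironaka,kl69}; by \cite[Th. 1.2]{kv}, this even holds integrally. So it is
enough to divide the class of a smooth subvariety $Z$ of dimension $p$.

Take $c=d-2p-1$. Choose $\mathcal L$ such that $H$ is a multiple of $L$ and
$\mathcal I_Z\otimes\mathcal L$ is globally generated. Then $c$ general sections
of $\mathcal I_Z\otimes\mathcal L$ define a point $t_0\in T$ (compare \cite{ak}).
Away from $Z$, this is Bertini's theorem. Along $Z$, their differentials are
general members of a space of sections which generates the bundle
$\mathcal I_Z/\mathcal I_Z^2\otimes\mathcal L$, of rank $d-p$. The locus where
they are dependent has codimension at least $d-p-c+1=p+2$ in $Z$, so it is empty.

As $\dim S_t=2p+1$, the weak Lefschetz theorem says that
\[i_{t*}:H^{2p+2}(S_t)\to H^{2d-2p}(Y)\]
is bijective for all $t\in T$. The preimages of $[Z]$ thus form a global section
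of the local system of the $H^{2p+2}(S_t)$. It is algebraic at $t_0$ because
$Z\subset S_{t_0}$, hence everywhere by (V). Lemma \ref{l2} applies.
\end{proof}

The missing factor $L$ is supplied by Voisin's conjecture
\cite[Conj. 0.6]{voisin}, which for $Y$ reads as follows:

\begin{itemize}
\item[$N(Y)$] If $S\subset Y$ is closed, an algebraic class on $Y$ which vanishes
on $Y-S$ is the class of a cycle supported on $S$.
\end{itemize}

\begin{prop}\label{p2} If $N(Y)$ holds, homological and numerical equivalence
agree on $Y$. Moreover, $N$ holds for all varieties if and only if $B$ does.
\end{prop}

\begin{proof} Let $2p\le d$ and $c=d-2p$. By weak Lefschetz,
$i_{t*}:H^{2p}(S_t)\to H^{2d-2p}(Y)$ is onto, so every $x\in A^{d-p}(Y)$ vanishes
on $Y-S_t$. By $N(Y)$ and Lemma \ref{l2}, we get $A^{d-p}(Y)=H^{d-2p}A^p(Y)$.
This is conjecture $A(Y,H)$. Over $\C$, it is equivalent to the agreement of the
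two equivalence relations \cite[Cor. 3.9]{kl68}. Conjecture $A$ for all varieties
implies $B$ \cite[\S4]{kl94}, and $B$ implies $N$ by \cite[Prop. 1.6]{voisin}.
\end{proof}

\section{The obstruction of rank four}

The group $\Aut(\C)$ acts on varieties and cycles by conjugation. By comparison
with $\ell$-adic cohomology, this action respects homological equivalence. It
therefore induces an action $M\mapsto{}^\sigma M$ on motives, which preserves
Betti numbers and tensor products.

\begin{thm}\label{t1} Assume {\rm(V)}. Let $X$ be a polarised variety of
dimension $n$ for which $B(X)$ fails. Then there are an integer $m$ with
$2\le m<n$ and a motive $P$ with the following properties.\\
a) $P$ is indecomposable. Its cohomology lies in degrees $0,1,2$, where it has
dimensions $1,2,1$.\\
b) $H^1(P)$ is isomorphic to a sub-Hodge structure of
$\Hom(H^m_\pr(X),H^{m+1}_\pr(X))$.\\
c) $P$ is a direct summand of $P\otimes P$, and ${}^\sigma P\simeq P$ for all
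$\sigma\in\Aut(\C)$.
\end{thm}

We prove this in Section \ref{s4}, after drawing two consequences.

\begin{cor}\label{c1} Assume {\rm(V)}. For a polarised variety $X$ of dimension
$n$, write $W_m(X)=\Hom(H^m_\pr(X),H^{m+1}_\pr(X))$. Each of the following
conditions implies $B(X)$.\\
a) For $2\le m<n$, $W_m(X)$ has no sub-Hodge structure of dimension $2$.\\
b) $X$ is a fibre of a smooth polarised family over a smooth connected
quasi-projective base, and for $2\le m<n$, no nonzero element of $W_m(X)$ has a
finite orbit under monodromy.
\end{cor}

\begin{proof} Case a) is immediate. For b), note that every motive is defined
over a finitely generated field, so that $\Aut(\C)$ has countably many orbits on
isomorphism classes of motives. Hence only countably many $P$ satisfy Theorem
\ref{t1} c). Let $X_t$ be a very general fibre. For each such $P$ and each $m$,
any morphism of Hodge structures $H^1(P)\to W_m(X_t)$ is fixed by a subgroup of
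finite index of the monodromy group \cite[Prop. 7.5]{deligne}, and is therefore
zero. So $B(X_t)$ holds. The operators $\Lambda$ of the fibres form a flat
section, and (V) gives $B(X)$.
\end{proof}

\begin{cor}\label{c2} The following are equivalent:
\begin{enumerate}
\item $B(X)$ holds for all $X$.
\item {\rm(V)} holds, and every motive whose total cohomology has dimension $4$
has algebraic K\"unneth projectors.
\item {\rm(V)} holds, and no motive has properties a) and c) of Theorem \ref{t1}.
\end{enumerate}
\end{cor}

\begin{proof} Conjecture $B$ implies (V) \cite{andre} and the K\"unneth
conjecture \cite{kl68}, so (1) implies (2). A motive with property a) cannot have
algebraic K\"unneth projectors, so (2) implies (3). Finally, (3) implies (1) by
Theorem \ref{t1}.
\end{proof}

\section{Proof of Theorem \protect\ref{t1}}\label{s4}

Throughout this section, (V) is assumed.

\begin{prop}\label{p3} Let $N=(Y,L,e)$ be defective. There is a projector
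$\epsilon$ of $N(q)$, with image $P\simeq P(N)$, such that:\\
a) $P$ has property a) of Theorem \ref{t1}.\\
b) For $x\in H^{2q+2}(N)$, we have $\epsilon(x)\ne0$ if and only if
$L^{v-1}x\ne0$.\\
c) $P\simeq P^\vee(-1)$.
\end{prop}

\begin{proof} Let $L_1,L_2,L_3$ be the pull-backs of $L$ to $Y^3$. The class
$z^{\otimes3}$ is that of a cycle of dimension $3q$. By Proposition \ref{p1},
\begin{equation}\label{e2}
z^{\otimes3}=(L_1+L_2+L_3)^{3v-1}\delta,\qquad\delta\in A^{3q+1}(Y^3).
\end{equation}
Applying $e^{\otimes3}$ and averaging over $\mathfrak S_3$, we may assume that
$\delta$ is symmetric and lies in $H^*(N)^{\otimes3}$.

The K\"unneth components of $\delta$ have degrees $(2q+i_1,2q+i_2,2q+i_3)$, where
$(i_1,i_2,i_3)$ is a permutation of $(2,0,0)$ or of $(1,1,0)$. Those of the first
kind are
\[u\otimes\gamma\otimes\gamma,\qquad\gamma\otimes u\otimes\gamma,\qquad
\gamma\otimes\gamma\otimes u\]
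for some $u\in H^{2q+2}(N)$. By \eqref{e1}, the operator $(L_1+L_2+L_3)^{3v-1}$
kills those of the second kind, since $(v-1)+(v-1)+v<3v-1$. It sends
$u\otimes\gamma\otimes\gamma$ to a multiple of $L^{v-1}u\otimes z\otimes z$. So
\eqref{e2} forces $L^{v-1}u\ne0$. This class lies in $\Q z$, whence
\[\mu:=\langle L^{v-1}u,\gamma\rangle\ne0.\]

The sum of the components of $\delta$ with $i_3=0$ is $\delta'\otimes\gamma$,
where
\[\delta'=u\otimes\gamma+\gamma\otimes u+\tau,\qquad
\tau\in H^{2q+1}(N)^{\otimes2}.\]
Let $p_{12}:Y^3\to Y^2$ and $p_3:Y^3\to Y$ be the projections, and let
$\beta\in A^{2d-2q-1}(Y^2)$. For reasons of degree,
\[p_{12*}(\delta\cdot p_3^*z)=\langle\gamma,z\rangle\,\delta',\qquad
p_{3*}(\delta\cdot p_{12}^*\beta)=\langle\delta',\beta\rangle\,\gamma.\]
The first equality shows that $\delta'$ is algebraic. Since $\gamma$ is not
algebraic, the second one shows that $\delta'$ is \emph{numerically trivial}.

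As an operator, $\delta'$ has degree $-2(v-1)$. Numerically trivial
correspondences form an ideal, so $\phi=\delta'\circ L^{v-1}$ is a numerically
trivial endomorphism of $N$. It vanishes in degrees other than $2q$, $2q+1$ and
$2q+2$, and
\begin{equation}\label{e3}
\phi(\gamma)=\mu\gamma,\qquad
\phi(x)=\langle L^{v-1}x,\gamma\rangle\,u\quad\text{for }x\in H^{2q+2}(N).
\end{equation}
In particular $\phi(u)=\mu u$.

Let $\epsilon$ be the spectral projector onto the generalised eigenspace of
$\phi$ for $\mu$. Since $\mu$ is a nonzero rational number, $\epsilon$ is a
polynomial in $\phi$ with rational coefficients and no constant term. Hence it is
algebraic and numerically trivial. Let $P$ be its image in $N(q)$. By \eqref{e3},
we have $H^0(P)=\Q\gamma$ and $H^2(P)=\Q u$, and $\epsilon=\mu^{-1}\phi$ on
$H^{2q+2}(N)$. This proves b).

Any direct summand $R$ of $P$ is cut out by a numerically trivial projector. The
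Lefschetz trace formula for this projector gives
\[\dim H^1(R)=\dim H^0(R)+\dim H^2(R).\]
For $R=P$ we get $\dim H^1(P)=2$. In general $H^1(R)$ is a Hodge structure of odd
weight, so its dimension is $0$ or $2$, and accordingly $R=0$ or $R=P$. Thus $P$
is indecomposable. This proves a), and that $P\simeq P(N)$.

Finally, $\phi$ is invertible on $P$ and factors through
$N(q+v-1)\simeq N(q)^\vee(-1)$. So $P$ is a direct summand of the latter motive.
Its only indecomposable summand with $H^2\ne0$ is $P^\vee(-1)$, up to
isomorphism. This proves c).
\end{proof}

Let $\mathcal P$ be the set of isomorphism classes of the motives $P(N)$, for $N$
defective. For $P,P'\in\mathcal P$, let $P*P'$ be the indecomposable summand of
$P\otimes P'$ with $H^0\ne0$. Then $P(N)*P(N')=P(N\otimes N')$, and $*$ is a
commutative and associative law on $\mathcal P$.

\begin{lemma}\label{l3} For $P,P'\in\mathcal P$, the motive $P*P'$ is isomorphic
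to $P$ or to $P'$.
\end{lemma}

\begin{proof} Realise $P$, $P'$ and $P''=P*P'$ by applying Proposition \ref{p3}
to $N$, $N'$ and $N\otimes N'$. A generator of $H^2(P'')$ has the form
\[u''=x\otimes\gamma'+\gamma\otimes x'+y,\qquad
y\in H^{2q+1}(N)\otimes H^{2q'+1}(N').\]
The operator $(L\otimes1+1\otimes L')^{v+v'-1}$ does not kill $u''$, by
Proposition \ref{p3} b). By \eqref{e1} it kills $y$, and it sends the two other
terms to multiples of $L^{v-1}x\otimes z'$ and $z\otimes L'^{\,v'-1}x'$.
Exchanging $N$ and $N'$ if necessary, we may assume that $L^{v-1}x\ne0$. Then
$\epsilon(x)\ne0$.

Contraction with $z'$, followed by $\epsilon$, defines a morphism $f:P''\to P$.
Up to the factor $\langle\gamma',z'\rangle$, it sends $\gamma\otimes\gamma'$ to
$\gamma$ and $u''$ to $\epsilon(x)$. So $f$ is bijective on $H^0$ and on $H^2$.
By Proposition \ref{p3} c), its dual gives a morphism $g:P\to P''$ which is
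bijective on $H^0$. The endomorphism $gf$ of $P''$ is not nilpotent, hence is
invertible. Thus $P''$ is a direct summand of $P$, and $P''\simeq P$.
\end{proof}

\begin{lemma}\label{l4} The group $\Aut(\C)$ fixes every element of $\mathcal P$.
\end{lemma}

\begin{proof} Conjugates of defective Lefschetz motives are defective. So
$\Aut(\C)$ acts on $\mathcal P$, and it respects the law $*$. Let
$P\in\mathcal P$ be defined over a finitely generated field $K_0\subset\C$, and
put $K=K_0\bar\Q$. The class of ${}^\sigma P$ depends only on $\sigma_{|K}$.

Let $\sigma_1,\sigma_2:K\to\C$ be two $\bar\Q$-embeddings whose images are
linearly disjoint over $\bar\Q$. Some automorphism of $\C$ exchanges $\sigma_1$
and $\sigma_2$. It exchanges ${}^{\sigma_1}P$ and ${}^{\sigma_2}P$, and it fixes
${}^{\sigma_1}P*{}^{\sigma_2}P$, which is one of the two by Lemma \ref{l3}. Hence
${}^{\sigma_1}P\simeq{}^{\sigma_2}P$. Given any two $\bar\Q$-embeddings of $K$,
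there is a third one whose image is linearly disjoint from both images. Therefore
$\Aut(\C/\bar\Q)$ fixes $P$.

The group $\Aut(\C/K_0)$ also fixes $P$, and its image in $\Aut(\bar\Q)$ has
finite index. So the orbit of $P$ is finite. The $*$-product of its elements is
fixed by $\Aut(\C)$, and it belongs to the orbit by Lemma \ref{l3}. The orbit is
thus a single point.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{t1}] Take $m$ and $N$ as in
Lemma \ref{l1}, and let $P=P(N)$. Property a) holds by Proposition \ref{p3}. The
Hodge structure $H^1(P)$ has dimension $2$ and odd weight, so it is simple. Being
contained in $H^1(N(q))\simeq W_m(X)^{\oplus2}$, it embeds in $W_m(X)$, which
gives b). Property c) follows from Lemma \ref{l3} with $P'=P$ and from Lemma
\ref{l4}.
\end{proof}

\begin{rk} Properties a) and b), and hence Corollary \ref{c1} a), use (V) only
for the families of smooth complete intersections of odd dimension $2p+1$ in one
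power of $X$, and only for classes of degree $2p+2$.
\end{rk}

\begin{rk} By Corollary \ref{c2}, the equivalence of (V) and $B$ would follow if
one could show that no motive has properties a) and c). The proof of Proposition
\ref{p3} shows where the argument stops: the lines $\Q\gamma$ and $\Q u$
contribute $2$ to the trace of $\epsilon$, and Hodge symmetry does not prevent
the odd cohomology from cancelling this contribution.
\end{rk}

\end{document}
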